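\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand\bk{{\Bbbk}}
\newcommand\bA{{\mathbb A}}
\newcommand\cA{{\mathcal A}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\aff{\operatorname{aff}}
\newcommand\Spec{\operatorname{Spec}}

\title[Normal algebraic monoids]{A short proof of the structure
theorem for normal algebraic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof, in any characteristic, of the theorem of Brion
and Rittatore that a normal algebraic monoid fibers over an abelian
variety with normal affine fibers. It includes a new proof of the main
input of the earlier arguments, Rittatore's theorem that an irreducible
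monoid with affine unit group is affine.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Chevalley's theorem builds every connected algebraic group from an
affine group and an abelian variety. Brion and Rittatore \cite{BR07}
found its counterpart for normal algebraic monoids. The purpose of this
note is to derive their result from an elementary criterion for a
variety to be affine, without any structure theory of monoids.

We first fix the setting. The ground field $\bk$ is algebraically
closed, of any characteristic. Varieties are integral, separated and of
finite type over $\bk$, and algebraic groups are smooth. Points are
closed points. Closed subsets, stabilizers and normalizers carry their
reduced structure, unless we say otherwise.

An irreducible \emph{algebraic monoid} is a variety $M$ with an
associative multiplication $M \times M \to M$ which is a morphism and
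has a neutral element $1$. Its invertible elements form a connected
algebraic group $G$, the \emph{unit group}, which is open in $M$
\cite[Thm.~1]{Ri98}. Chevalley's theorem (see \cite{Co02} or
\cite{Ko26}) provides an exact sequence
$$
\CD
1 @>>> G_{\aff} @>>> G @>{\alpha_G}>> \cA(G) @>>> 0
\endCD
$$
in which $G_{\aff}$ is a connected affine algebraic group and $\cA(G)$
is an abelian variety, written additively. The closure $M_{\aff}$ of
$G_{\aff}$ in $M$ is an irreducible submonoid, whose unit group is
$M_{\aff} \cap G = G_{\aff}$.

The statement to be proved is \cite[Thm.~1.1]{BR07}:

\begin{theorem}\label{thm:main}
Let $M$ be a normal irreducible algebraic monoid, and $G$ its unit
group. Then $\alpha_G$ is the restriction of a morphism of algebraic
monoids $\alpha_M : M \to \cA(G)$. This morphism is affine, all its
scheme-theoretic fibers are normal varieties, and the fiber over the
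neutral element is $M_{\aff}$.
\end{theorem}

The proof in \cite{BR07} constructs an induced monoid from the
connected center of $G$, and compares it with $M$ by a dimension count
at an idempotent of the minimal ideal. Brion then extended the theorem
to non-normal monoids: in characteristic zero through a local structure
theorem at idempotents \cite{Br08}, and in general through the
universal homomorphism from $M$ to an algebraic group
\cite[Sec.~3]{Br14}. In each case, affineness comes from Rittatore's
theorem that $M$ is affine whenever $G$ is (\cite{Ri07}; see also
\cite[Thm.~2]{Br14}). Rittatore's proof uses Sumihiro's equivariant
embedding theorem, the linearization of line bundles, the construction
of a monoid structure on a cone over $M$, and Renner's theorem
\cite{Re84} that quasi-affine monoids are affine.

We need none of these tools. Our starting point is that \emph{a variety
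is affine if a family of its automorphisms degenerates to a map into an
affine closed subset} (Lemma \ref{lem:affine}). Rittatore's theorem
follows by taking the family $m \mapsto amb$. To extend $\alpha_G$, we
multiply the closure of its graph by one well-chosen point. The
remaining assertions are read off from a cartesian square. The only
result on monoids that we quote is the one on unit groups recalled
above, which is needed to state the theorem.

Several ideas are borrowed. The plan of extending $\alpha_G$ by proving
that a proper birational morphism is finite, with the help of an affine
stabilizer, is that of \cite{BR07}. Right multiplication by a point of
a closed orbit is used in \cite{Ri98, Br08, Br14}, and the group $N/H$
in the proof of Theorem \ref{thm:affine} occurs in \cite{Br08}, for
idempotents of monoids already known to be affine. Lemma
\ref{lem:quasi} adapts the classical proof that a group acting
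faithfully with a fixed point is linear (cf.~\cite{Ma63}).
Infinitesimal neighborhoods play a related role in the study of
attractors \cite{Dr13, JS19}. What appears to be new is Lemma
\ref{lem:affine}, and the resulting route to the theorem.

Section \ref{sec:applications} recovers two further statements of
\cite{BR07}; it is not used later. Three lemmas are established in
Section \ref{sec:auxiliary}, and the theorem is deduced from them in
Section \ref{sec:proof}.

\section{Some applications}
\label{sec:applications}

Let $M$ be as in Theorem \ref{thm:main}. In \cite{BR07}, that theorem
is obtained from a description of $M$ as an induced variety
\cite[Thm.~4.1]{BR07}. Here the description is a by-product.

\begin{corollary}\label{cor:induced}
Multiplication $G \times M_{\aff} \to M$ is a principal bundle for the
action of $G_{\aff}$ given by $h \cdot (g,m) = (gh^{-1},hm)$. Thus,
$M \cong G \times^{G_{\aff}} M_{\aff}$.
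\end{corollary}

\begin{proof}
By the cartesian square (\ref{eqn:square}) below, this map is the
pull-back under $\alpha_M$ of the principal $G_{\aff}$-bundle
$\alpha_G$.
\end{proof}

Abelian varieties are projective, and ampleness is preserved by
pull-back under an affine morphism. So we also recover:

\begin{corollary}
Every normal irreducible algebraic monoid is a quasi-projective
variety.
\qed
\end{corollary}

\section{Auxiliary results}
\label{sec:auxiliary}

We use the following textbook facts, in which all schemes are separated
and of finite type over $\bk$.

\begin{enumerate}
\item[(A)] A quasi-finite morphism is an open immersion followed by a
finite morphism; if it is proper, it is finite (Zariski's Main Theorem,
\cite[IV, 8.12.6 and 8.11.1]{EGA}).

\item[(B)] A scheme is affine if its reduced subscheme is affine
\cite[I, 5.1.10]{EGA}.

\item[(C)] Let $S' \to S$ be smooth and surjective. Then $S'$ is normal
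if and only if $S$ is normal. A morphism to $S$ is affine if its base
change to $S'$ is affine \cite[IV, 17.5.7 and 2.7.1]{EGA}.

\item[(D)] A quasi-affine algebraic group is affine. The quotient of an
affine algebraic group by a closed subgroup scheme which is either
normal or finite is affine
(\cite[VI$_{\rm B}$, 11.11 and 11.17]{SGA3} and \cite[\S 12]{Mu70}).
\end{enumerate}

The first two lemmas do not involve monoids. For a morphism
$\varphi : T \times X \to Y$ and a point $t \in T$, we write
$\varphi_t : X \to Y$ for the map $x \mapsto \varphi(t,x)$.

\begin{lemma}\label{lem:quasi}
Let $T$, $X$, $Y$ be varieties and $\varphi : T \times X \to Y$ a
morphism. Suppose that $\varphi_t$ is injective for some $t \in T$, and
that $\varphi_s(X)$ lies in an affine closed subset $Z \subseteq Y$ for
some $s \in T$. Then $X$ is quasi-affine.
\end{lemma}

\begin{proof}
Let $\cI_s \subseteq \cO_T$ and $\cI_Z \subseteq \cO_Y$ be the ideal
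sheaves of $s$ and $Z$, and let $T_n \subseteq T$ and $Z_n \subseteq Y$
be the subschemes defined by their $n$-th powers. Since $X$ is reduced,
$\varphi$ pulls $\cI_Z$ back into $\cI_s \cO_{T \times X}$. It
therefore restricts to morphisms $T_n \times X \to Z_n$. As $Z_n$ is
affine by (B), these are determined by algebra homomorphisms
$$
\cO(Z_n) \to \cO(T_n) \otimes \cO(X).
$$

Suppose that $x,x' \in X$ satisfy $f(x) = f(x')$ for all
$f \in \cO(X)$. Evaluating the second tensor factor at $x$ and at $x'$,
we see that the morphisms
$\varphi(\cdot,x), \varphi(\cdot,x') : T \to Y$ agree on every $T_n$.
By Krull's intersection theorem they agree near $s$, and hence on the
whole variety $T$. In particular $\varphi_t(x) = \varphi_t(x')$, so
that $x = x'$.

Thus, the closed subsets $\{ (x,x') ~\vert~ f(x) = f(x') \}$ of
$X \times X$, where $f \in \cO(X)$, intersect in the diagonal. By
noetherianity, finitely many of them already do. The corresponding
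functions give an injective morphism $X \to \bA^r$, and $X$ is
quasi-affine by (A).
\end{proof}

\begin{lemma}\label{lem:affine}
Let $T$, $X$ be varieties and $\varphi : T \times X \to X$ a morphism.
Suppose that $\varphi_t$ is an automorphism for all $t$ in a dense
subset $U \subseteq T$, and that $\varphi_s(X)$ lies in an affine
closed subset $Z \subseteq X$ for some $s \in T$. Then $X$ is affine.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quasi}, $X$ is quasi-affine, that is, open in
$\Spec \cO(X)$. Let $I \subseteq \cO(X)$ be the radical ideal of the
complement. It has no common zero in $X$, and it is stable under all
automorphisms of $X$. We must show that $1 \in I$.

Let $f \in I$. The function $f \circ \varphi$ belongs to
$\cO(T \times X) = \cO(T) \otimes \cO(X)$. Write its image in
$\cO(T) \otimes \bigl(\cO(X)/I\bigr)$ as $\sum u_i \otimes v_i$, with
the $v_i$ linearly independent over $\bk$. For $t \in U$ we have
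$f \circ \varphi_t \in I$, so that $u_i(t) = 0$ for all $i$. As $U$ is
dense, every $u_i$ is zero. Hence $f \circ \varphi_s \in I$.

By the Nullstellensatz on $Z$, there are $f_j \in I$ and
$h_j \in \cO(Z)$ such that $\sum h_j \, f_j\vert_Z = 1$. Composing
with $\varphi_s : X \to Z$ gives
$$
1 = \sum (h_j \circ \varphi_s) \, (f_j \circ \varphi_s),
$$
and the right-hand side lies in $I$.
\end{proof}

We now turn to an irreducible algebraic monoid $M$, on which the unit
group $G$ acts by left multiplication.

\begin{lemma}\label{lem:orbit}
{\rm (i)} There exists $x \in M$ such that $Gx$ is closed and
$Mx = Gx$.

\smallskip

\noindent
{\rm (ii)} If $H \subseteq G$ is the stabilizer of a point $x \in M$,
then $\alpha_G(H)$ is finite.
\end{lemma}

\begin{proof}
(i) An orbit $Gx$ of minimal dimension is closed. Then
$\{ m \in M ~\vert~ mx \in Gx \}$ is closed and contains the dense
subset $G$, so it equals $M$.

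(ii) Let $H^0$ be the neutral component of $H$, and consider
$$
\varphi : M \times H^0 \to M, \quad (m,h) \mapsto hm.
$$
Here $\varphi_1$ is injective and $\varphi_x$ is constant. So $H^0$ is
quasi-affine by Lemma \ref{lem:quasi}. By (D), both $H^0$ and its
quotient $\alpha_G(H^0)$ are affine. The latter is also a closed
connected subgroup of an abelian variety, and hence is trivial.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We first prove Rittatore's theorem, for which normality is not needed.

\begin{theorem}\label{thm:affine}
An irreducible algebraic monoid $M$ whose unit group $G$ is affine is
itself affine.
\end{theorem}

\begin{proof}
Choose $x$ as in Lemma \ref{lem:orbit}(i). Let $H$ be its stabilizer,
$N$ the normalizer of $H$ in $G$, and $Z$ the set of fixed points of
$H$ in $Gx$. Then $Z$ is closed in $M$. It contains $xMx$, because
$xMx \subseteq Mx = Gx$ and $hx = x$ for all $h \in H$.

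A point $gx$ lies in $Z$ exactly when $g^{-1}Hg \subseteq H$. This
means that $g \in N$, since the two groups have the same dimension and
the same number of components. So $Z = Nx$ is an orbit of $N/H$, and
the stabilizer scheme of $x$ in $N/H$ has a single point. Thus, $Z$ is
the quotient of $N/H$ by a finite subgroup scheme. By (D), $N/H$ is
affine, and then so is $Z$.

Now apply Lemma \ref{lem:affine} to
$$
\varphi : (M \times M) \times M \to M, \quad
\bigl((a,b),m\bigr) \mapsto amb,
$$
with $U = G \times G$ and $s = (x,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $A := \cA(G)$. There are three steps.

\smallskip

1) \emph{$\alpha_G$ extends to $M$.} Let $\Gamma$ be the closure in
$M \times A$ of the graph of $\alpha_G$. This is an irreducible
submonoid. The projection $p : \Gamma \to M$ is a proper morphism of
monoids and an isomorphism over $G$; in particular, the unit group of
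$\Gamma$ is the graph. By Lemma \ref{lem:orbit}(i) applied to $\Gamma$,
there is a point $(x,a) \in \Gamma$ with the following property: for
each $(m,b) \in \Gamma$, some $g \in G$ satisfies
$(mx, b + a) = (gx, \alpha_G(g) + a)$, that is,
$$
mx = gx \quad \text{and} \quad b = \alpha_G(g).
$$

Fix $m$. The first equation confines $g$ to one coset of the stabilizer
$H$ of $x$. The second then confines $b$ to one coset of $\alpha_G(H)$,
which is finite by Lemma \ref{lem:orbit}(ii). So $p$ has finite fibers,
and is finite by (A). Since $p$ is birational and $M$ is normal, $p$ is
an isomorphism. Composing $p^{-1}$ with the projection $\Gamma \to A$,
we obtain a morphism of algebraic monoids $\alpha_M : M \to A$
extending $\alpha_G$.

\smallskip

2) \emph{The fibers.} Let $F$ be the scheme-theoretic fiber of
$\alpha_M$ over $0$. In view of the identity
$\alpha_M(gm) = \alpha_G(g) + \alpha_M(m)$, the automorphism
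$(g,m) \mapsto (g,gm)$ of $G \times M$ maps $G \times F$ isomorphically
onto $G \times_A M$. In other words, the square
\begin{equation}\label{eqn:square}
\CD
G \times F @>{\mu}>> M \\
@V{q}VV @VV{\alpha_M}V \\
G @>{\alpha_G}>> A
\endCD
\end{equation}
is cartesian, where $\mu$ is the multiplication and $q$ the projection.

As $G_{\aff}$ is smooth and connected, $\alpha_G$ is smooth and
surjective with connected fibers. The same then holds for $\mu$, which
is in particular open. Hence $G \times F$ is connected, and it is
normal by (C). Using (C) for the projection $G \times F \to F$, we see
that $F$ is connected and normal, i.e., a normal variety. Its nonempty
open subset $F \cap G = G_{\aff}$ is therefore dense, and
$F = M_{\aff}$ as closed subschemes of $M$. The fiber of $\alpha_M$
over an arbitrary point $\alpha_G(g)$ of $A$ is the translate $gF$, so
it is a normal variety too.

\smallskip

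3) \emph{$\alpha_M$ is affine.} The monoid $F = M_{\aff}$ has unit
group $G_{\aff}$, and hence is affine by Theorem \ref{thm:affine}.
Thus, $q$ is an affine morphism. By (\ref{eqn:square}) and (C), so is
$\alpha_M$.
\end{proof}

\end{document}
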